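\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\bar{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Smoothing for complex Monge-Amp\`ere flows]{A short proof of smoothing for complex Monge-Amp\`ere flows on strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Do proved that the flow $\dot u=\log\det(u_{\alpha\bar\beta})+f(t,z,u)$ in a strictly pseudoconvex domain, with smooth lateral data and bounded initial data, has a unique solution which is smooth up to the boundary at positive times. We give a short proof. The estimates of orders one and two follow from one interior lemma and one boundary barrier, and no existence theorem for Monge-Amp\`ere equations is assumed.
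\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In terms of potentials, the K\"ahler-Ricci flow is a parabolic complex Monge-Amp\`ere equation. On a compact manifold it can be started from a singular potential, which it smooths at once \cite{GZ17,DL17}. We are concerned with the same phenomenon in a domain of $\C^n$.

Throughout, $\Omega=\{\rho<0\}\subset\C^n$ is a bounded domain, where $\rho$ is smooth and strictly plurisubharmonic near $\Om$ and $d\rho\neq0$ on $\pO$. The problem is
\begin{equation}\label{flow}
\begin{cases}
\dot u=\log\det(u_{\alpha\bar\beta})+f(t,z,u)&\text{in }\Omega\times(0,T),\\
u=\varphi&\text{on }\pO\times(0,T),\\
\lim_{t\to0}u(z,t)=u_0(z)&\text{for every }z\in\Om.
\end{cases}
\end{equation}

Its elliptic version was solved by Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS85}. Hou and Li \cite{HL10} solved \eqref{flow} for smooth compatible data; recent results for smooth data on manifolds with boundary are in \cite{CLMZ26,Sun26}. For rough data there are viscosity solutions \cite{EGZ15} and pluripotential solutions \cite{GLZ21,Sun26}, but those theories do not provide smoothness. The following theorem is the main result of \cite{Do15}.

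\begin{The}[Do]\label{main}
Let $0<T\le\infty$, let $\varphi\in C^\infty(\Om\times[0,T))$, and let $f\in C^\infty([0,T)\times\Om\times\R)$ satisfy $f_u\le0$. Let $u_0$ be bounded and plurisubharmonic in a neighbourhood $\tilde\Omega$ of $\Om$, with $u_0=\varphi(\cdot,0)$ on $\pO$. Then exactly one function $u\in C^\infty(\Om\times(0,T))$, strictly plurisubharmonic in $z\in\Omega$, satisfies \eqref{flow}.

This function is bounded on $\Om\times[0,T')$ for each $T'<T$, and $u(\cdot,t)\to u_0$ in capacity as $t\to0$. If $u_0$ is continuous, then $u\in C(\Om\times[0,T))$.
\end{The}

As in \cite{Do15}, convergence in capacity means uniform convergence off sets whose capacity is as small as we wish.

The only earlier proof we know is Do's, which he extended to unbounded initial data, for special $f$, in \cite{Do15b,Do16}. We keep his scheme of approximation and a priori estimates, and simplify it in four ways.
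\begin{itemize}
\item One lemma (Lemma \ref{interior}), applied to $u$ and then to its first derivatives, bounds the gradient and the whole real Hessian. It replaces both B\l ocki's gradient computation and the Aubin-Yau Laplacian estimate.
\item One explicit barrier, defined on all of $\Om$ (Lemma \ref{barrier}), gives every boundary estimate up to order two. It replaces the subsolutions, the harmonic majorant, Guan's localized barrier, the quadratic term in the mixed estimate, and the third order normal form and barrier used to bound the tangential Hessian from below.
\item The $C^{2,\alpha}$ estimate is obtained on each time slice, in a few lines, from the classical uniformly elliptic and parabolic theory.
\item One inequality (Lemma \ref{time}) gives the uniform bound, the behaviour at $t=0$ and uniqueness.
\end{itemize}
We also do without the theorem of Hou and Li. The only substantial results we quote are those on uniformly elliptic and parabolic equations stated in Section \ref{classical}, and the quasicontinuity of plurisubharmonic functions.

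Several ideas are borrowed. The approximating data, the bound on $\dot u$ and the use of time shifts for uniqueness follow \cite{Do15}. The barrier containing $t\log t$ is of the kind used in \cite{GZ17,GLZ21}. Lemma \ref{interior} is a Bernstein argument, whose two positive terms also appear in \cite{Blo09}. Differentiating along affine vector fields goes back to \cite{CNS84} in the real case, and related devices occur in Krylov's approach to the complex equation (see \cite{DS25}). Estimating the double normal derivative at a boundary minimum is Trudinger's method \cite{Tru95}, used in the complex case in \cite{Gua98}. The Bellman form of the equation is Gaveau's \cite{Gav77}, and the passage to a uniformly elliptic operator is as in \cite{Wan12}. Our contribution is the way these ideas are combined and localized in time.

\section{Strategy of the proof}

It suffices to prove existence, uniqueness and the other assertions on $(0,T']$ for each $T'<T$. So from now on $T$ is finite, and $\varphi$ and $f$ are smooth up to $t=T$. We call $\Omega,\rho,T,\varphi,f$ \emph{the data}.

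We write $H_w=(w_{\alpha\bar\beta})$ and $H_w(\xi)=\sum w_{\alpha\bar\beta}\xi_\alpha\bar\xi_\beta$, and we scale $\rho$ so that $H_\rho\ge I$ on $\Om$. If $H_w>0$, put
\[
Pw=\dot w-\log\det H_w-f(t,z,w).
\]
A \emph{solution on an interval} $J\subset[0,T]$ is a function $u\in C^\infty(\Om\times J)$ with $H_u>0$ and $Pu=0$ in $\Omega\times J$, and $u=\varphi$ on $\pO\times J$. The equation then gives $H_u>0$ on the boundary too.

\begin{The}\label{apriori}
Let $u$ be a solution on $[s,S]$ with $|u|\le M$, and let $\ep>0$. On $\Om\times[s+\ep,S]$, the matrix $H_u^{-1}$ and each derivative of $u$ are bounded by constants depending only on the data, $M$, $\ep$ and the order of the derivative.
\end{The}

The plan is the following.
\begin{itemize}
\item[+] Bound $\dot u$ and $\nabla u$ (Section \ref{order1}), then $D^2u$ (Section \ref{order2}), then all derivatives (Section \ref{holder}). This proves Theorem \ref{apriori}.
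\item[+] Use Theorem \ref{apriori} to solve the problem for smooth compatible data, and use it again to pass to the limit (Section \ref{proof}).
\item[+] Show that any solution of \eqref{flow} is upper semicontinuous up to $t=0$, and deduce the remaining assertions.
\end{itemize}

\section{Preliminaries}

\subsection{Comparison principle}
The parabolic boundary of $Q=\Om\times[s,S]$ is $\partial_PQ=(\Om\times\{s\})\cup(\pO\times[s,S])$.

\begin{Lem}\label{comparison}
Let $v$ be upper semicontinuous and $w$ continuous on $Q$. Suppose that in $\Omega\times(s,S]$ both are $C^2$ in $z$ and $C^1$ in $t$, with $H_v,H_w>0$ and $Pv\le0\le Pw$. If $\delta\ge0$ and $v\le w+\delta$ on $\partial_PQ$, then $v\le w+\delta$ on $Q$.
\end{Lem}

\begin{proof}
Otherwise, for small $\kappa>0$, the function $v-w-\delta-\kappa(t-s)$ has a positive maximum at a point outside $\partial_PQ$. There $v>w$, $H_v\le H_w$ and $\dot v\ge\dot w+\kappa$, so that $Pv\ge Pw+\kappa$. This is a contradiction.
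\end{proof}

\subsection{The linearized operator}
Let $u$ be a solution. Define $u^{\alpha\bar\beta}$ by $\sum_\beta u^{\alpha\bar\beta}u_{\gamma\bar\beta}=\delta_{\alpha\gamma}$, and set
\[
Lw=\dot w-\sum u^{\alpha\bar\beta}w_{\alpha\bar\beta}-f_u(t,z,u)\,w,\qquad \tau=\sum u^{\alpha\bar\alpha}.
\]
Since $f_u\le0$, the maximum principle holds: if $Lw\ge0$ in $Q$ and $w\ge0$ on $\partial_PQ$, then $w\ge0$.

For $e\in\C^n=\R^{2n}$, a subscript $e$ denotes the real directional derivative. Derivatives of $f$ are always partial derivatives, evaluated at $(t,z,u)$. Differentiating the equation, and using the concavity of $\log\det$ for the second derivative, we find
\begin{gather}
Lu=\dot u-n-f_uu,\qquad L\dot u=f_t,\qquad L(-\rho)\ge\tau,\label{L1}\\
Lu_e=f_e,\qquad Lu_{ee}\le f_{ee}+2f_{eu}u_e+f_{uu}u_e^2.\label{L2}
\end{gather}

Let $X:\C^n\to\C^n$ be a complex affine map. It acts on real functions by $Xw=dw(X)=2\re\sum X_j\,\partial w/\partial z_j$. As $X$ is holomorphic,
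\[
\sum_{\alpha,\beta,j} u^{\alpha\bar\beta}(X_ju_j)_{\alpha\bar\beta}
=\sum_jX_j(\log\det H_u)_j+\sum_j\frac{\partial X_j}{\partial z_j}.
\]
Hence
\begin{equation}\label{LX}
L(Xu)=Xf-2\re\sum_j\frac{\partial X_j}{\partial z_j}.
\end{equation}
The point is that no second derivative of $u$ appears on the right.

\subsection{Uniformly elliptic and parabolic equations}\label{classical}
We use three classical results. Here $Q=\Om\times[s,S]$ with $0\le s<S\le T$, and $C^{2+\alpha,1+\alpha/2}$, $C^{\alpha,\alpha/2}$ are the parabolic H\"older spaces, $0<\alpha<1$.

\begin{The}[Krylov-Safonov {\cite{KS80}, \cite[Ch.~VII]{Lie96}}]\label{KS}
Let $(a^{ij})$ be a continuous field of real symmetric matrices on $Q$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. There are $\gamma\in(0,1)$ and $C$, depending only on $\Omega,T,\Lambda$, such that every smooth $w$ vanishing on $\partial_PQ$ satisfies
\[
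\sup_t\|w(\cdot,t)\|_{C^\gamma(\Om)}\le C\sup_Q\Big|\dot w-\sum a^{ij}w_{x_ix_j}\Big|.
\]
\end{The}

\begin{The}[Evans-Krylov-Safonov {\cite{Saf88}, \cite[Theorem 1.4(b)]{SS14}}]\label{EK}
Let $F$ be a concave, uniformly elliptic function of real symmetric matrices with $F(0)=0$, and let $0<\gamma<1$. There are $\alpha\in(0,\gamma)$ and $C$, depending only on $\Omega,\gamma,F$, such that every $w\in C^\infty(\Om)$ satisfies
\[
\|w\|_{C^{2,\alpha}(\Om)}\le C\big(\|w\|_{L^\infty}+\|F(D^2w)\|_{C^\gamma(\Om)}+\|w\|_{C^{2,\gamma}(\pO)}\big).
\]
\end{The}

\begin{The}[Schauder theory {\cite[Ch.~IV]{LSU68}, \cite[Ch.~IV, V, XIV]{Lie96}}]\label{schauder}\ 
\begin{itemize}
\item[(a)] A linear uniformly parabolic operator with smooth coefficients on $Q$ is an isomorphism from
$E=\{w\in C^{2+\alpha,1+\alpha/2}(Q):w=0\text{ on }\partial_PQ\}$ onto
$E'=\{h\in C^{\alpha,\alpha/2}(Q):h=0\text{ on }\pO\times\{s\}\}$.
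\item[(b)] Let $u\in C^{2+\alpha,1+\alpha/2}(Q)$ satisfy $H_u\ge\Lambda^{-1}I$, $Pu=0$, and $u=\varphi$ on $\pO\times[s,S]$. Then $u$ is smooth on $\Om\times(s,S]$. On $\Om\times[s+\ep,S]$, each derivative is bounded in terms of its order, the data, $\ep$, $\alpha$, $\Lambda$ and $\|u\|_{C^{2+\alpha,1+\alpha/2}}$.
\end{itemize}
\end{The}

Part (b) is the usual bootstrap, in which the linear estimates are applied to difference quotients in the time and tangential directions.

\section{Order 1 a priori estimates}\label{order1}

In Sections \ref{order1}--\ref{holder}, $u$ is as in Theorem \ref{apriori} and $0<\ep\le1$. We put
\[
Q_j=\Om\times[s+j\ep,S],\qquad\Sigma_j=\pO\times[s+j\ep,S].
\]
As $\ep$ is arbitrary, it is enough to prove the theorem on $Q_8$. The letters $C,c$ denote positive constants depending only on the data, $M$ and $\ep$; the word ``bounded'' and the symbol $O(\cdot)$ refer to such constants. We fix a smooth map $\nu:\Om\to\C^n$ which equals the outward unit normal on $\pO$.

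\subsection{Bounds on $\dot u$}

\begin{Prop}\label{udot}
On $Q_1$ we have $|\dot u|\le C$, $c\le\det H_u\le C$ and $\tau\ge c$.
\end{Prop}

\begin{proof}
The function $w=(t-s)\dot u-u$ is bounded on $\partial_PQ_0$, and $Lw=n+(t-s)f_t+f_uu$ is bounded by \eqref{L1}. The maximum principle for $C(1+t-s)\pm w$ gives $|w|\le C$. This bounds $\dot u$ on $Q_1$. The rest follows from the equation and from $\tau\ge n(\det H_u)^{-1/n}$.
\end{proof}

Consequently $|L\psi|\le C\tau$ on $Q_1$ for every $\psi$ with bounded $C^2$ norm.

\subsection{The boundary barrier}

\begin{Lem}\label{barrier}
Let $(p,t_0)\in\Sigma_2$ and $d(z,t)=|z-p|^2+t_0-t$. Let $w$ be smooth on $Q=\Om\times[t_0-\ep,t_0]$, with $w(p,t_0)=0$ and
\[
w\ge-C\ \text{ and }\ Lw\ge-C\tau\ \text{ on }Q,\qquad w\ge-Cd\ \text{ on }\pO\times[t_0-\ep,t_0].
\]
Then $w_\nu(p,t_0)$ is bounded from above.
\end{Lem}

\begin{proof}
Let $W=w+C\ep^{-1}d-A\rho$. Then $W\ge0$ on $\partial_PQ$, because $d\ge\ep$ at the bottom of $Q$. Since $L(-\rho)\ge\tau$ and $|Ld|\le C\tau$, we have $LW\ge0$ for a bounded choice of $A>0$. So $W\ge0$ on $Q$. As $W(p,t_0)=0$, we get $W_\nu(p,t_0)\le0$, that is, $w_\nu(p,t_0)\le A\rho_\nu(p)$.
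\end{proof}

Write $u-\varphi=\sigma\rho$, where $\sigma$ is smooth on $Q_0$. On $\pO$ we have $d(u-\varphi)=\sigma\,d\rho$. Lemma \ref{barrier} applies to $w=\pm(u-\varphi)$, by \eqref{L1} and Proposition \ref{udot}. It gives
\begin{equation}\label{bgrad}
|\sigma|+|\nabla u|\le C\quad\text{on }\Sigma_2.
\end{equation}

\subsection{Gradient estimates}
The next lemma gains one derivative each time it is used.

\begin{Lem}\label{interior}
Let $j\ge1$, let $v$ be smooth on $Q_j$ and let $e$ be a unit vector. Suppose that
\[
|v|\le C,\quad|Lv|\le C,\quad Lv_e\le C\quad\text{on }Q_j,\qquad v_e\le C\quad\text{on }\Sigma_j.
\]
Then $v_e$ is bounded from above on $Q_{j+1}$.
\end{Lem}

\begin{proof}
Let $G=1+\max v^2-v^2-\rho$, so that $1\le G\le C$. We have
\[
L(-v^2)=-2vLv-f_uv^2+2\sum u^{\alpha\bar\beta}v_\alpha v_{\bar\beta},
\]
and therefore
\[
LG\ge\sum u^{\alpha\bar\beta}(\delta_{\alpha\beta}+2v_\alpha v_{\bar\beta})-C.
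\]
The matrix in parentheses has determinant $1+\frac12|\nabla v|^2$, and $\det H_u\le C$. The arithmetic-geometric mean inequality yields
\begin{equation}\label{LG}
LG\ge c\,|v_e|^{2/n}-C.
\end{equation}

Put $r=t-s-j\ep$ and $A=\max_{Q_j}r^{n/2}v_e/G$. We must bound $A$. We may assume that $A>0$, so that $r>0$ at a maximum point. If that point lies on $\Sigma_j$, we are done. Otherwise let $K(t)=Ar^{-n/2}$. The function $KG-v_e$ is nonnegative and vanishes at the point, so there $L(KG-v_e)\le0$ and $v_e\ge K$. By \eqref{LG},
\[
C\ge Lv_e\ge K\Big(LG-\frac{nG}{2r}\Big)\ge\frac Kr\big(cA^{2/n}-C\big).
\]
Since $K/r\ge AT^{-1-n/2}$, this bounds $A$.
\end{proof}

We apply the lemma with $v=u$, $j=2$ and every $e$. Its hypotheses hold by \eqref{L1}, \eqref{L2}, Proposition \ref{udot} and \eqref{bgrad}. Thus
\begin{equation}\label{grad}
|\nabla u|\le C\quad\text{on }Q_3.
\end{equation}

\section{Higher order estimates}\label{order2}

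\subsection{Affine vector fields}
The mixed and the double normal derivatives will both be estimated by the following consequence of Lemma \ref{barrier}.

\begin{Lem}\label{field}
Let $(p,t_0)\in\Sigma_4$. Let $a(z)$ and $b(z,t)$ be smooth real functions on $Q_0$ with bounded $C^2$ norms, and let $\eta$ be a bounded vector with $\rho_\eta(p)=a(p)$. Suppose that
\[
a\sigma+b\ge t-t_0\quad\text{on }\pO\times[t_0-\ep,t_0],
\]
with equality at $(p,t_0)$. Then $u_{\nu\eta}(p,t_0)\le C$.
\end{Lem}

\begin{proof}
Every real linear form on $\C^n$ is the real part of a complex linear form. Choose a complex linear form $\ell$ whose real part is the differential of $a-\rho_\eta$ at $p$, and put
\[
X(z)=\eta+\ell(z-p)N,\qquad N=\nabla\rho(p)/|\nabla\rho(p)|^2.
\]
This complex affine map has bounded coefficients. Since $\rho_N(p)=1$ and $\rho_{iN}(p)=0$,
\[
X\rho=\rho_\eta+\re\ell(z-p)+O(|z-p|^2)=a+O(|z-p|^2).
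\]
Let $w=X(u-\varphi)+b$. On $\pO\times[t_0-\ep,t_0]$, \eqref{bgrad} gives
\[
w=\sigma X\rho+b=a\sigma+b+O(|z-p|^2)\ge-C(|z-p|^2+t_0-t),
\]
and $w(p,t_0)=0$. On $Q_3$ we have $|w|\le C$ by \eqref{grad}, and $|Lw|\le C\tau$ by \eqref{LX}. Lemma \ref{barrier} now bounds $w_\nu(p,t_0)=u_{\nu\eta}(p,t_0)+O(1)$ from above.
\end{proof}

\subsection{$C^2$ estimates on the boundary}

\begin{Prop}\label{bhess}
We have $|D^2u|\le C$ on $\Sigma_5$.
\end{Prop}

\begin{proof}
\emph{Step 1: Tangential and mixed derivatives.}
Let $e,e'$ be unit vectors tangent to $\pO$ at a point. Since $u-\varphi=\sigma\rho$, we have there
\begin{equation}\label{tang}
u_{ee'}=\varphi_{ee'}+\sigma\rho_{ee'},
\end{equation}
which is bounded on $\Sigma_2$. Lemma \ref{field} with $a=b=0$ and $\eta=\pm e$ gives $|u_{\nu e}|\le C$ on $\Sigma_4$.

\smallskip
\emph{Step 2: A lower bound in the complex tangential directions.}
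This step is needed only if $n\ge2$. For $z\in\pO$, let $\mu(z,t)>0$ be the minimum of $H_u(\xi)$ over the unit complex tangent vectors $\xi$ at $z$. We claim that $\mu\ge c$ on $\Sigma_5$.

Let $(z_1,t_1)\in\Sigma_5$; we may assume that $\mu(z_1,t_1)<\ep$. Let $(p,t_0)$ minimize the continuous function $\mu(z,t)-t$ on $\pO\times[s+3\ep,t_1]$, and put $\mu_0=\mu(p,t_0)$. Then
\[
\mu_0+(t_1-t_0)\le\mu(z_1,t_1)<\ep.
\]
Hence $(p,t_0)\in\Sigma_4$ and $\mu_0<1$, and it suffices to prove $\mu_0\ge c$. By minimality, $\mu-\mu_0\ge t-t_0$ on $\pO\times[t_0-\ep,t_0]$.

Let $\xi_0$ be a unit vector realizing $\mu_0$. Using the Hermitian product, put $\xi(z)=\xi_0-\langle\xi_0,\nu(z)\rangle\nu(z)$. Then $\xi(p)=\xi_0$, and along $\pO$ the field $\xi$ is complex tangent with $|\xi|\le1$. Let
\[
a=H_\rho(\xi),\qquad b=H_\varphi(\xi)-\mu_0|\xi|^2.
\]
These functions have bounded $C^2$ norms. By \eqref{tang}, on $\pO\times[t_0-\ep,t_0]$,
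\[
a\sigma+b=H_u(\xi)-\mu_0|\xi|^2\ge(\mu-\mu_0)|\xi|^2\ge t-t_0,
\]
with equality at $(p,t_0)$. We apply Lemma \ref{field} with $\eta=a(p)\nu(p)/|\nabla\rho(p)|$. As $a(p)\ge1$, it gives $u_{\nu\nu}(p,t_0)\le C$.

Together with Step 1, this bounds the trace of $H_u(p,t_0)$. The determinant is at least $c$, so all the eigenvalues are bounded from below by a positive constant. In particular $\mu_0\ge c$.

\smallskip
\emph{Step 3: The double normal derivative.}
At a point of $\Sigma_5$, take unitary coordinates with $\nu=\partial/\partial x_n$. By Step 1, all the second derivatives other than $u_{x_nx_n}$ are bounded. Hence
\[
\det H_u=u_{n\bar n}\det(u_{\alpha\bar\beta})_{\alpha,\beta<n}+O(1).
\]
The minor is at least $c$ by Step 2 (it equals $1$ if $n=1$). So $0<u_{n\bar n}\le C$, and $u_{x_nx_n}=4u_{n\bar n}-u_{y_ny_n}$ is bounded.
\end{proof}

\subsection{Interior estimate of the Hessian}

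\begin{Prop}\label{hess}
On $Q_6$ we have $|D^2u|\le C$ and $\Lambda^{-1}I\le H_u\le\Lambda I$, with $\Lambda$ bounded.
\end{Prop}

\begin{proof}
Apply Lemma \ref{interior} with $v=u_e$ and $j=5$. Its hypotheses hold by \eqref{L2}, \eqref{grad} and Proposition \ref{bhess}. We obtain $u_{ee}\le C$ on $Q_6$ for all unit vectors $e$. Since $\Delta u\ge0$, this bounds $D^2u$. The lower bound for $H_u$ follows from $\det H_u\ge c$.
\end{proof}

\section{$C^{2,\alpha}$ estimate up to the boundary}\label{holder}

\begin{proof}[End of the proof of Theorem \ref{apriori}]
On $Q_6$ the operator $\partial_t-\sum u^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ is uniformly parabolic. The function $(t-s-6\ep)(\dot u-\dot\varphi)$ vanishes on $\partial_PQ_6$, and its image under this operator is bounded, by \eqref{L1}. By Theorem \ref{KS}, $\dot u(\cdot,t)$ is bounded in $C^\gamma(\Om)$ for $t\ge s+7\ep$.

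Now fix such a $t$. Let $\mathcal B$ be the set of Hermitian matrices with determinant $1$ and eigenvalues in $[\Lambda^{-2},\Lambda^2]$, and define
\[
F(D^2w)=\min_{B\in\mathcal B}\ \tfrac1n\tr(BH_w).
\]
This operator is concave and uniformly elliptic, and $F(0)=0$. By the arithmetic-geometric mean inequality, $\frac1n\tr(BH_u)\ge(\det H_u)^{1/n}$. Equality holds for $B=(\det H_u)^{1/n}H_u^{-1}$, which belongs to $\mathcal B$. Therefore
\[
F(D^2u)=\exp\big((\dot u-f(t,z,u))/n\big),
\]
and the right side is bounded in $C^\gamma(\Om)$. By Theorem \ref{EK}, $u(\cdot,t)$ is bounded in $C^{2,\alpha}(\Om)$.

Interpolating between this bound and $|u(\cdot,t)-u(\cdot,t')|\le C|t-t'|$, we get
\[
\|u(\cdot,t)-u(\cdot,t')\|_{C^2(\Om)}\le C|t-t'|^{\alpha/(2+\alpha)}.
\]
So $D^2u$ satisfies a H\"older bound in $(z,t)$ on $Q_7$, and by the equation so does $\dot u$. Theorem \ref{schauder}(b) then bounds all derivatives on $Q_8$.
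\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{An inequality in time}
Let $M_0=1+\max\varphi$.

\begin{Lem}\label{time}
There is a continuous increasing function $\omega$ on $[0,T]$, with $\omega(0)=0$ and depending only on the data, with the following property. Let $u$ be $C^2$ in $z$ and $C^1$ in $t$ on $\Om\times[s,S]$, with $H_u>0$ and $Pu=0$. Suppose that $|u-\varphi|\le\delta\le1$ on $\pO\times[s,S]$. Then
\[
u(z,s)-2\delta-\omega(t-s)\le u(z,t)\le M_0\qquad(z\in\Om,\ s\le t\le S).
\]
\end{Lem}

\begin{proof}
The upper bound is the maximum principle for plurisubharmonic functions. For the lower bound, put $r=t-s$ and
\begin{gather*}
v(z,t)=u(z,s)-2\delta+r\rho(z)+nr\log r-Ar,\\
A=n+n|\log T|+\max|\dot\varphi|+\max|f(\cdot,\cdot,M_0)|.
\end{gather*}
Then $v\le M_0$ and $H_v\ge rI$, so $Pv\le n-A-f(t,z,M_0)\le0$ for $r>0$. We have $v\le u$ at $t=s$, and $v\le\varphi(z,s)-\delta-r\max|\dot\varphi|\le u$ on $\pO$. Lemma \ref{comparison} gives $v\le u$. Take $\omega(r)=(A+\max|\rho|)r-nr\log r$.
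\end{proof}

\subsection{Smooth compatible data}

\begin{Prop}\label{smooth}
Suppose that $H_\varphi>0$ and $P\varphi=0$ on $\Om\times\{0\}$. Then there is $u\in C^{2+\alpha,1+\alpha/2}(\Om\times[0,T])$ which is a solution on $(0,T]$ and satisfies $u(\cdot,0)=\varphi(\cdot,0)$.
\end{Prop}

\begin{proof}
We begin with the standard local argument. Let $s<T$. Let $\psi$ be smooth on $\Om\times[s,T]$ and equal to $\varphi$ on the lateral boundary, with $H_\psi>0$ and $P\psi=0$ on $\Om\times\{s\}$. Choose a short cylinder $\Om\times[s,s']$ on which $H_\psi>0$. The map $w\mapsto P(\psi+w)$ is $C^1$ from a neighbourhood of $0$ in $E$ to $E'$, and its differential at $0$ is invertible by Theorem \ref{schauder}(a). So its image contains a neighbourhood of $h=P\psi$.

The functions $h_\theta(z,t)=h(z,\max(t-\theta,s))$ are uniformly Lipschitz and tend uniformly to $h$ as $\theta\searrow0$. Hence they tend to $h$ in $E'$, and $h_\theta=P(\psi+w)$ for some $\theta>0$ and $w\in E$. As $h_\theta=0$ for $t\le s+\theta$, the function $\psi+w$ solves the problem on $[s,s+\theta]$ with initial value $\psi(\cdot,s)$.

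Apply this with $s=0$ and $\psi=\varphi$. Let $S\le T$ be the supremum of the times up to which the problem can be solved in $C^{2+\alpha,1+\alpha/2}$. By Lemma \ref{comparison} these solutions define one function $u$ for $t<S$. It is smooth for $t>0$ by Theorem \ref{schauder}(b), and bounded by Lemma \ref{time}. By Theorem \ref{apriori}, it extends to a solution on $(0,S]$.

If $S<T$, apply the local argument at $s=S$ with
\[
\psi=\varphi+(u-\varphi)(\cdot,S)+(t-S)(\dot u-\dot\varphi)(\cdot,S).
\]
The two pieces agree at $t=S$, and by the equation so do their time derivatives. They glue to a $C^{2+\alpha,1+\alpha/2}$ solution beyond $S$, a contradiction. Thus $S=T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\

\smallskip\noindent\textbf{Existence.}
Mollifying $u_0$ and adding $|z|^2/m$, we obtain smooth strictly plurisubharmonic functions $u_{0,m}\searrow u_0$ on $\Om$. Let $g_m=\log\det H_{u_{0,m}}+f(0,z,u_{0,m})$, and choose $\ep_m\searrow0$ with $\ep_m\max|g_m|\to0$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $(-1,1)$. Put
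\[
\varphi_m=\varphi+\zeta(t/\ep_m)\,(u_{0,m}+tg_m-\varphi),\qquad
\delta_m=\max_{\pO\times[0,T]}|\varphi_m-\varphi|.
\]
By Dini's theorem $u_{0,m}\to\varphi(\cdot,0)$ uniformly on $\pO$. So $\delta_m\to0$, and we may assume that $\delta_m\le1$.

Proposition \ref{smooth}, applied to $\varphi_m$, gives $u_m$ with $Pu_m=0$, initial value $u_{0,m}$ and lateral values $\varphi_m$. By Lemma \ref{time} (for the data $\varphi$) and Lemma \ref{comparison},
\[
u_0-2\delta_m-\omega(t)\le u_m\le M_0,\qquad u_m\le u_k+\delta_k+\delta_m\quad(m\ge k).
\]
Moreover $u_m$ has lateral values $\varphi$ on $[\ep_m,T]$. By Theorem \ref{apriori} and Ascoli's theorem, a subsequence converges in $C^\infty$ on compact subsets of $\Om\times(0,T]$ to a solution $u$ on $(0,T]$. It satisfies
\[
u_0-\omega(t)\le u\le u_k+\delta_k\quad\text{for every }k.
\]
Letting $t\to0$ and then $k\to\infty$, we see that $u(z,t)\to u_0(z)$ for every $z\in\Om$.

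\smallskip\noindent\textbf{Behaviour at $t=0$.}
Now let $u$ be \emph{any} solution on $(0,T]$ which tends pointwise to $u_0$, and set $u(\cdot,0)=u_0$. Lemma \ref{time} with $\delta=0$ gives $u\le M_0$ and
\begin{equation}\label{mono}
u(z,s)\le u(z,t)+\omega(t-s)\qquad(0\le s\le t\le T),
\end{equation}
where the case $s=0$ is obtained as a limit. In particular $u\ge u_0-\omega(t)$, so $u$ is bounded. For each $t>0$, \eqref{mono} also gives
\[
\limsup_{(z',s)\to(z,0)}u(z',s)\le u(z,t)+\omega(t),
\]
and the right side tends to $u_0(z)$ as $t\to0$. Hence $u$ is upper semicontinuous on $\Om\times[0,T]$.

Let $K\subset\Om$ be a compact set such that $u_0|_K$ is continuous. On $K\times[0,T]$ the function $u-u_0$ is upper semicontinuous, vanishes at $t=0$ and is at least $-\omega(t)$. Therefore $u(\cdot,t)\to u_0$ uniformly on $K$.

If $u_0$ is continuous, we take $K=\Om$ and obtain $u\in C(\Om\times[0,T])$. In general, we may assume $\tilde\Omega$ bounded. By quasicontinuity \cite[Theorem 3.5]{BT82}, there are open sets $U$, of arbitrarily small capacity in $\tilde\Omega$, such that $u_0|_{\tilde\Omega\setminus U}$ is continuous. Taking $K=\Om\setminus U$ gives convergence in capacity. (Quasicontinuity in $\Omega$ gives in the same way the usual local statement for the capacity relative to $\Omega$.)

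\smallskip\noindent\textbf{Uniqueness.}
Let $u$ and $v$ be two such solutions. Both are bounded, so we can choose $A\ge\max|\dot\varphi|$ which also bounds $|f_t|$ on the range of $v$. For $0<\theta<T$, put
\[
v_\theta(z,t)=v(z,t+\theta)+\omega(\theta)+A\theta(1+t)\quad\text{on }\Om\times[0,T-\theta].
\]
This function is continuous. It is at least $u_0$ at $t=0$, by \eqref{mono}, and at least $\varphi$ on $\pO$. Since $f_u\le0$,
\[
Pv_\theta\ge A\theta+f\big(t+\theta,z,v(z,t+\theta)\big)-f\big(t,z,v(z,t+\theta)\big)\ge0.
\]
As $u$ is upper semicontinuous, Lemma \ref{comparison} gives $u\le v_\theta$. Letting $\theta\to0$, we get $u\le v$ for $t<T$, and then for $t=T$ by continuity. By symmetry $u=v$. \qed

\section{Further directions}

Besides concavity, the estimates of Sections \ref{order1} and \ref{order2} use two properties of the determinant. Its behaviour under all complex linear changes of variables gives \eqref{LX}, and the arithmetic-geometric mean inequality gives \eqref{LG}. It would be interesting to find substitutes for these two formulas for the complex Hessian flows studied in \cite{Sun26}. We have not pursued this question.

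\begin{thebibliography}{CKNS85}

\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Blo09]{Blo09} Z. B\l ocki, \emph{A gradient estimate in the Calabi-Yau theorem}, Math. Ann. 344 (2009), 317--327.

\bibitem[CKNS85]{CKNS85} L. Caffarelli, J. J. Kohn, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem[CNS84]{CNS84} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I}, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem[CLMZ26]{CLMZ26} J. Chu, Y. Liu, N. McCleerey, W. Zhang, \emph{Some variational problems for the complex Monge-Amp\`ere operator}, arXiv:2604.13421.

\bibitem[DL17]{DL17} E. Di Nezza, C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler-Ricci flow}, Adv. Math. 305 (2017), 953--993.

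\bibitem[DS25]{DS25} S. Dinew, M. Sroka, \emph{A priori estimates for the complex Monge-Amp\`ere equation after Krylov}, arXiv:2507.21729.

\bibitem[Do15]{Do15} H. S. Do, \emph{Degenerate complex Monge-Amp\`ere flows on strictly pseudoconvex domains}, arXiv:1501.07167.

\bibitem[Do15b]{Do15b} H. S. Do, \emph{Weak solution of parabolic complex Monge-Amp\`ere equation}, arXiv:1506.01506.

\bibitem[Do16]{Do16} H. S. Do, \emph{Weak solution of parabolic complex Monge-Amp\`ere equation II}, arXiv:1605.01879.

\bibitem[EGZ15]{EGZ15} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Weak solutions to degenerate complex Monge-Amp\`ere flows I}, Math. Ann. 362 (2015), 931--963.

\bibitem[Gav77]{Gav77} B. Gaveau, \emph{M\'ethodes de contr\^ole optimal en analyse complexe I}, J. Funct. Anal. 25 (1977), 391--411.

\bibitem[Gua98]{Gua98} B. Guan, \emph{The Dirichlet problem for complex Monge-Amp\`ere equations and regularity of the pluri-complex Green function}, Comm. Anal. Geom. 6 (1998), 687--703.

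\bibitem[GLZ21]{GLZ21} V. Guedj, C. H. Lu, A. Zeriahi, \emph{The pluripotential Cauchy-Dirichlet problem for complex Monge-Amp\`ere flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021); arXiv:1810.02122.

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017), 275--304.

\bibitem[HL10]{HL10} Z. Hou, Q. Li, \emph{Energy functionals and complex Monge-Amp\`ere equations}, J. Inst. Math. Jussieu 9 (2010), 463--476.

\bibitem[KS80]{KS80} N. V. Krylov, M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem[LSU68]{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[Lie96]{Lie96} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

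\bibitem[Saf88]{Saf88} M. V. Safonov, \emph{Classical solution of second-order nonlinear elliptic equations}, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988), 1272--1287.

\bibitem[SS14]{SS14} L. Silvestre, B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014), 1694--1717; arXiv:1306.6672.

\bibitem[Sun26]{Sun26} H. Sun, \emph{The Cauchy-Dirichlet problem for complex Hessian flows: from a priori estimates to pluripotential theory}, arXiv:2606.19713.

\bibitem[Tru95]{Tru95} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.

\bibitem[Wan12]{Wan12} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

\end{thebibliography}
\end{document}
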